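\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{introthm}{Theorem}

\begin{document}

\title[The duality for Jack multiple zeta functions]{The duality for Jack multiple zeta functions from a single box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakasuji and Takeda attached multiple zeta functions to Stanley's tableau weights and proved a duality between a skew shape at the parameter $\alpha$ and its conjugate at $1/\alpha$. Their proof rests on two theorems of Stanley on Jack symmetric functions, the duality and the tableau formula.
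We prove their theorem for all skew shapes directly from the definition of the weights, without symmetric functions. One partial fraction expansion gives a recursion which determines all the weights from those of single boxes, and for a single box the duality is the exchange of arms and legs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stanley's duality and Jack multiple zeta functions}

The Jack symmetric functions $J_\lambda(x;\alpha)$ deform the Schur functions by a parameter $\alpha$ (see \cite[Chapter~VI, \S10]{mac}). Stanley \cite[Theorem~6.3]{st89} expressed them, together with their skew versions, as sums over semi-standard Young tableaux $M=(m_{ij})$:
\begin{equation}\label{eqn:stanley}
J_{\lambda/\mu}(x;\alpha)=\sum_{M\in{\rm SSYT}(\lambda/\mu)}w(M)\prod_{(i,j)\in\lambda/\mu}x_{m_{ij}}.
\end{equation}
The weight $w(M)$ is an explicit quotient of products of hook lengths. He also proved \cite[Theorem~3.3]{st89} that the substitution $p_r\mapsto-p_r/\alpha$ in the power sums sends $J_{\lambda'}(x;1/\alpha)$ to $(-\alpha)^{-|\lambda|}J_\lambda(x;\alpha)$, where $\lambda'$ is the conjugate of $\lambda$.

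Nakasuji, Phuksuwan and Yamasaki \cite{npy} obtained the Schur multiple zeta functions by writing $m_{ij}^{-s_{ij}}$ in place of $x_{m_{ij}}$ in the tableau sum for a Schur function. Nakasuji and Takeda \cite{nt} did the same in \eqref{eqn:stanley} and obtained the Jack multiple zeta functions
\begin{equation}\label{eqn:jackzeta}
\zeta^J_{\lambda/\mu}(\pmb s;\alpha)=\sum_{M\in{\rm SSYT}(\lambda/\mu)}w(M)\prod_{(i,j)\in\lambda/\mu}m_{ij}^{-s_{ij}}.
\end{equation}
Their main theorem refines Stanley's duality. In its statement, $\pmb s'$ is the transpose of the array $\pmb s=(s_{ij})$, and $\omega_\beta$ is the linear map \eqref{eqn:omega}, which adds up neighboring arguments of a multiple zeta function.

\begin{introthm}[Nakasuji--Takeda \cite{nt}; Theorem \ref{thm:main} below]\label{thm:intro}
All partitions $\mu\subset\lambda$ satisfy
\[(-1)^{|\lambda|-|\mu|}\,\omega_{-\frac1\alpha}\left(\zeta^J_{\lambda'/\mu'}\left(\pmb s';\frac1\alpha\right)\right)
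=\frac{1}{\alpha^{|\lambda|+|\mu|}}\,\zeta^J_{\lambda/\mu}(\pmb s;\alpha).\]
\end{introthm}

\subsection{The question of this paper and the idea of the proof}

Theorem \ref{thm:intro} involves only the explicit weights $w(M)$. Its proof in \cite{nt}, the only one we know of, nevertheless goes through the Jack symmetric functions. It combines the two theorems of Stanley into a duality for skew Jack functions, and then specializes the variables. It therefore depends on the theory behind those theorems, including the construction of the $J_\lambda$, their norms and the Pieri rule. A proof from the weights alone is given in \cite[Appendix~A]{nt} for the shape $(r,1)$.

We give a short proof from the weights alone for every skew shape. It quotes no result on symmetric functions or on multiple zeta functions. We arrange the weights of the horizontal strips in a triangular matrix $H$, and we let $*$ be the operation on matrices which conjugates the partitions, inverts $\alpha$ and rescales. The map $\omega_\beta$ corresponds to raising a matrix to the power $\beta$, so that Theorem \ref{thm:intro} amounts to
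\[(H^*)^{-1/\alpha}=H.\]
A partial fraction expansion gives
\begin{equation}\label{eqn:intro_shift}
K_zH=HK_{z+1},
\end{equation}
where $K_z$ is a matrix built from the weights of single boxes. Hence $K_0H^m=H^mK_m$. Looking at one box, we see that $*$ turns $K_m$ into $K_{-\alpha m}$. Taking $m=-1/\alpha$, we find that $(H^*)^{-1/\alpha}$ and $H$ solve the same triangular system $K_0X=XK_1$, and so they are equal.

\subsection{Earlier work}

The reduction of Theorem \ref{thm:intro} to one step of a chain of partitions is due to Nakasuji and Takeda \cite[Section~4]{nt}. We reprove it in matrix form in Lemmas \ref{lem:power} and \ref{lem:transpose}.

The products $A_I$ in Lemma \ref{lem:product} are the coefficients of difference operators of Knop and Sahi \cite[Sections~4 and 6]{ks}, who observed their vanishing property and related them to hook lengths in a proof of the Pieri rule. Our computation for \eqref{eqn:intro_shift} is modeled on the usual proof that such operators commute, which goes back to Ruijsenaars \cite{ru}.

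The relation \eqref{eqn:intro_shift} is a one-variable Jack analog of the formula of Grinberg, Korniichuk, Molokanov and Khomych \cite{gkmk} for $\sum_i\partial/\partial x_i$ applied to a skew Schur polynomial. It can also be read off from known properties of Jack polynomials \cite{la} (see Remark \ref{rem:meaning}). The idea of computing Pieri coefficients recursively from those of single boxes appears, for Macdonald polynomials, in the work of Bergeron and Haiman \cite{bh}. What we add is the observation that \eqref{eqn:intro_shift} can be checked directly on the weights and forces the duality.

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definition of the weights and two elementary properties. Section \ref{sec:matrix} translates $\zeta^J_{\lambda/\mu}$ and $\omega_\beta$ into matrices. The relation \eqref{eqn:intro_shift} and Theorem \ref{thm:intro} are proved in Section \ref{sec:duality}.

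\section{Preliminaries}\label{sec:prelim}

In this section, we define Stanley's weights and rewrite them in terms of column lengths. As in \cite{nt}, $\alpha$ is an indeterminate and all coefficients lie in $\mathbb Q(\alpha)$.

A box $b=(i,j)$ of a partition $\nu$ has the arm $a=\nu_i-j$, the leg $l=\nu'_j-i$, and the two hook lengths
\[h^+_\nu(b)=l+\alpha(a+1),\qquad h^-_\nu(b)=l+1+\alpha a.\]
We put $j_\nu(\alpha)=\prod_{b\in\nu}h^+_\nu(b)h^-_\nu(b)$. If $\nu/\mu$ is a horizontal strip, that is, if no two of its boxes share a column, we put
\[\psi_{\nu/\mu}=\psi_{\nu/\mu}(\alpha)=\prod_{b\in\nu}h_\nu^{\varepsilon(b)}(b)\Big/\prod_{b\in\mu}h_\mu^{\varepsilon(b)}(b),\]
where $\varepsilon(b)$ is $-$ if the column of $b$ meets $\nu/\mu$, and $+$ if it does not. In particular $\psi_{\nu/\nu}=1$. For the other skew shapes we put $\psi_{\nu/\mu}=0$. The weight of $M\in{\rm SSYT}(\lambda/\mu)$ is defined by
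\[w(M)=j_\mu(\alpha)\prod_{k\ge1}\psi_{\lambda^{(k)}/\lambda^{(k-1)}},\]
where $\lambda^{(k)}$ is the union of $\mu$ and the boxes with $m_{ij}\le k$.

\begin{lemma}\label{lem:box}
If $\nu/\mu$ is a single box, then $\psi_{\nu'/\mu'}(1/\alpha)=\psi_{\nu/\mu}(\alpha)$.
\end{lemma}

\begin{proof}
A box of $\mu$ with arm $a$ and leg $l$ in $\mu$ contributes to $\psi_{\nu/\mu}$ the factor
\[\frac{l+\alpha(a+2)}{l+\alpha(a+1)}\qquad\text{or}\qquad\frac{l+2+\alpha a}{l+1+\alpha a}\]
if it lies in the row or in the column of $\nu/\mu$, respectively. All other boxes, including $\nu/\mu$ itself, contribute $1$. The substitution $a\leftrightarrow l$, $\alpha\mapsto1/\alpha$ exchanges the two fractions.
\end{proof}

Fix $n\ge1$ and let $[n]=\{1,\ldots,n\}$. For $I\subset[n]$, let $e_I\in\{0,1\}^n$ be its indicator vector. For $y=(y_1,\ldots,y_n)$ with distinct coordinates, we put
\[A_I(y)=\prod_{j\in I}\Bigl(y_j\prod_{k\in[n]\setminus I}f(y_j-y_k)\Bigr),\qquad f(u)=\frac{u-\alpha}{u}.\]
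We abbreviate $e_{\{j\}}$ and $A_{\{j\}}$ to $e_j$ and $A_j$.

\begin{lemma}[cf. {\cite[Sections~4 and 6]{ks}}]\label{lem:product}
Let $\nu$ be a partition with $\nu_1\le n$, let $y_j=\nu'_j+\alpha(n-j)$ for $j\in[n]$, and let $I\subset[n]$. If $\nu'-e_I=\mu'$ for a partition $\mu$, then $A_I(y)=\psi_{\nu/\mu}$. Otherwise $A_I(y)=0$.
\end{lemma}

\begin{proof}
If $\nu'-e_I$ is not a partition, then either $n\in I$ and $\nu'_n=0$, or there is $j<n$ with $j\in I$, $j+1\notin I$ and $\nu'_j=\nu'_{j+1}$. Accordingly, $A_I(y)$ has the factor $y_n=0$ or the factor $f(y_j-y_{j+1})=f(\alpha)=0$.

Now let $\nu'-e_I=\mu'$. We compute the contribution of a fixed column $j$ to $\psi_{\nu/\mu}$ by telescoping. Put $\delta(i,k)=\nu'_j-i+\alpha(k-j)$, so that $\delta(\nu'_k,k)=y_j-y_k$ and $\delta(0,n)=y_j$. For $j\notin I$, the contribution is
\[\prod_{i=1}^{\mu'_j}\frac{\delta(i,\nu_i+1)}{\delta(i,\mu_i+1)}
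=\prod_{i=1}^{\mu'_j}\ \prod_{\mu_i<k\le\nu_i}\frac{\delta(i,k)+\alpha}{\delta(i,k)}
=\prod_{k>j,\ k\in I}f(y_k-y_j),\]
because $\mu_i<k\le\nu_i$ means that $k\in I$ and $\nu'_k=i$. For $j\in I$, we have $h^-_\nu(i+1,j)=\delta(i,\nu_{i+1})$ and $h^-_\mu(i,j)=\delta(i,\mu_i)$. With the convention $\mu_0=n$, the contribution is
\[y_j\prod_{i=0}^{\mu'_j}\frac{\delta(i,\nu_{i+1})}{\delta(i,\mu_i)}
=y_j\prod_{i=0}^{\mu'_j}\ \prod_{\nu_{i+1}<k\le\mu_i}\frac{\delta(i,k)-\alpha}{\delta(i,k)}
=y_j\prod_{k>j,\ k\in[n]\setminus I}f(y_j-y_k),\]
because $\nu_{i+1}\le\mu_i$, and $\nu_{i+1}<k\le\mu_i$ means that $k\in[n]\setminus I$ and $\nu'_k=i$. Each pair of columns, one in $I$ and one outside $I$, has thus been counted once, at the left member of the pair. The product over all $j$ is therefore $A_I(y)$.
\end{proof}

\begin{exam}\label{ex:21}
For $\nu=(2,1)$ and $n=2$ we have $y=(\alpha+2,1)$. The sets $I=\{1\},\{2\},\{1,2\}$ give
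\[\psi_{(2,1)/(2)}=\frac{\alpha+2}{\alpha+1},\qquad
\psi_{(2,1)/(1,1)}=\frac{2\alpha+1}{\alpha+1},\qquad
\psi_{(2,1)/(1)}=\alpha+2.\]
\end{exam}

\section{Jack multiple zeta functions and powers of matrices}\label{sec:matrix}

In this section, we express both sides of Theorem \ref{thm:intro} through one matrix.

Following \cite{nt}, we work in the $\mathbb Q(\alpha)$-vector space with a basis of formal symbols $\zeta(t_1,\ldots,t_\ell)$, where each $t_k$ is a nonempty sum of the variables $s_{ij}$. An identity in this space implies the same identity for the series $\sum_{0<m_1<\cdots<m_\ell}m_1^{-t_1}\cdots m_\ell^{-t_\ell}$ wherever they converge. The linear map $\omega_\beta$ is given by
\begin{equation}\label{eqn:omega}
\omega_\beta\bigl(\zeta(t_1,\ldots,t_\ell)\bigr)
=\sum_{\substack{r_1+\cdots+r_m=\ell\\ r_k\ge1}}\binom{\beta}{r_1}\cdots\binom{\beta}{r_m}\,\zeta(u_1,\ldots,u_m),
\end{equation}
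where $u_1$ is the sum of the first $r_1$ arguments, $u_2$ is the sum of the next $r_2$, and so on. To include the case $\mu=\lambda$, we allow the empty symbol, which $\omega_\beta$ fixes.

By a matrix we mean a family $F(\mu,\lambda)\in\mathbb Q(\alpha)$ indexed by the pairs of partitions $\mu\subset\lambda$. The product is $(FG)(\mu,\lambda)=\sum_{\mu\subset\kappa\subset\lambda}F(\mu,\kappa)G(\kappa,\lambda)$. We call $F$ unitriangular if $F(\lambda,\lambda)=1$ for all $\lambda$, and in that case we put
\[F^\beta=\sum_{r\ge0}\binom{\beta}{r}(F-1)^r.\]
Only the terms with $r\le|\lambda/\mu|$ contribute to $F^\beta(\mu,\lambda)$, so this entry is a polynomial in $\beta$. The matrix $F^\beta$ is unitriangular, and it is the usual power if $\beta$ is a nonnegative integer. We also define a unitriangular matrix $H$ and an operation $*$ by
\[H(\mu,\lambda)=\psi_{\lambda/\mu},\qquad
F^*(\mu,\lambda)=(-\alpha)^{|\lambda/\mu|}\cdot\Bigl(F(\mu',\lambda')\big|_{\alpha\mapsto1/\alpha}\Bigr).\]
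Since conjugation preserves inclusions and $|\lambda/\mu|=|\lambda/\kappa|+|\kappa/\mu|$, we have $(FG)^*=F^*G^*$.

Fix $\mu\subset\lambda$. For a set $D$ of boxes let $s_D=\sum_{(i,j)\in D}s_{ij}$, and for a unitriangular $F$ let
\[Z(F)=\sum_{\mu=\kappa_0\subsetneq\cdots\subsetneq\kappa_m=\lambda}\Bigl(\prod_{k=1}^mF(\kappa_{k-1},\kappa_k)\Bigr)\,
\zeta(s_{\kappa_1/\kappa_0},\ldots,s_{\kappa_m/\kappa_{m-1}}),\]
summed over the chains of partitions of all lengths $m$. A semi-standard tableau is the same as a chain whose steps are nonempty horizontal strips, together with a strictly increasing sequence of entries, one for each step. Summing \eqref{eqn:jackzeta} over the entries first, we get
\begin{equation}\label{eqn:ZH}
\zeta^J_{\lambda/\mu}(\pmb s;\alpha)=j_\mu(\alpha)\,Z(H).
\end{equation}
This is how $\zeta^J_{\lambda/\mu}$ is regarded as a combination of formal symbols in \cite{nt}.

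\begin{lemma}\label{lem:power}
Every unitriangular $F$ satisfies $\omega_\beta(Z(F))=Z(F^\beta)$.
\end{lemma}

\begin{proof}
Adding up neighboring arguments deletes intermediate partitions from a chain. Hence the terms of $\omega_\beta(Z(F))$ belonging to a chain $\kappa_0\subsetneq\cdots\subsetneq\kappa_m$ arise by subdividing its $k$-th step into $r_k\ge1$ steps, independently for each $k$, with the factor $\binom{\beta}{r_k}$. The subdivisions of the $k$-th step into $r$ steps have the total weight $(F-1)^r(\kappa_{k-1},\kappa_k)$. Summing over the $r_k$ gives $\prod_kF^\beta(\kappa_{k-1},\kappa_k)$.
\end{proof}

\begin{lemma}\label{lem:transpose}
We have $(-1)^{|\lambda/\mu|}\zeta^J_{\lambda'/\mu'}(\pmb s';1/\alpha)=\alpha^{-|\lambda|-|\mu|}j_\mu(\alpha)\,Z(H^*)$.
\end{lemma}

\begin{proof}
Write \eqref{eqn:ZH} for $\lambda'/\mu'$, $\pmb s'$ and $1/\alpha$, and conjugate every chain. This gives
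\[\zeta^J_{\lambda'/\mu'}(\pmb s';1/\alpha)=j_{\mu'}(1/\alpha)\,(-\alpha)^{-|\lambda/\mu|}Z(H^*).\]
The substitution $a\leftrightarrow l$, $\alpha\mapsto1/\alpha$ turns $h^\pm$ into $h^\mp/\alpha$, so $j_{\mu'}(1/\alpha)=\alpha^{-2|\mu|}j_\mu(\alpha)$.
\end{proof}

\section{The duality for a skew shape}\label{sec:duality}

\subsection{A recursion for the weights}

In this subsection, we prove \eqref{eqn:intro_shift}. We write $\mu\nearrow\lambda$ if $\lambda/\mu$ is a single box $(i,j)$, and we then put $c(\lambda/\mu)=\alpha(j-1)-(i-1)$. For $z\in\mathbb Q(\alpha)$ we define
\[K_z(\mu,\lambda)=\begin{cases}
-|\lambda|&\text{if }\mu=\lambda,\\
\bigl(z+c(\lambda/\mu)\bigr)\psi_{\lambda/\mu}&\text{if }\mu\nearrow\lambda,\\
0&\text{otherwise.}
\end{cases}\]

\begin{prop}\label{prop:shift}
We have $K_zH=HK_{z+1}$. That is, for all $\mu\subset\lambda$,
\begin{equation}\label{eqn:rec}
|\lambda/\mu|\,\psi_{\lambda/\mu}
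=\sum_{\mu\subset\kappa\nearrow\lambda}\bigl(z+1+c(\lambda/\kappa)\bigr)\psi_{\lambda/\kappa}\psi_{\kappa/\mu}
-\sum_{\mu\nearrow\kappa\subset\lambda}\bigl(z+c(\kappa/\mu)\bigr)\psi_{\lambda/\kappa}\psi_{\kappa/\mu}.
\end{equation}
\end{prop}

\begin{proof}
Take $n\ge\max(\lambda_1,1)$, and put $y_j=\lambda'_j+\alpha(n-j)$ and $t=z+2+\alpha(n-1)$. A nonzero term in either sum splits $\lambda/\mu$ into a box, in some column $j$, and a horizontal strip, in some set $I$ of columns. The box is $(\lambda'_j,j)$ in the first sum and $(\mu'_j+1,j)$ in the second. By Lemma \ref{lem:product}, the right-hand side of \eqref{eqn:rec} equals
\begin{equation}\label{eqn:sum}
\sum_{(j,I)}\Bigl((t-y_j)A_j(y)A_I(y-e_j)-(t-y_j+\lambda'_j-\mu'_j-2)A_I(y)A_j(y-e_I)\Bigr),
\end{equation}
summed over all pairs with $e_j+e_I=\lambda'-\mu'$. Indeed, if $\lambda'-e_j$ or $\lambda'-e_I$ is not a partition, then the corresponding product has the factor $A_j(y)=0$ or $A_I(y)=0$. No denominator vanishes, since $y_j-y_k\notin\mathbb Z$ for $j\ne k$.

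Suppose first that $\lambda/\mu$ is not a horizontal strip. Then any pair in \eqref{eqn:sum} has $j\in I$ and $\lambda'_j-\mu'_j=2$. By the definition of $A_I$, both $A_j(y)A_I(y-e_j)$ and $A_I(y)A_j(y-e_I)$ are equal to
\[A_I(y)\,(y_j-1)\prod_{k\in I\setminus\{j\}}f(y_j-y_k)\prod_{k\in[n]\setminus I}f(y_j-1-y_k).\]
Hence \eqref{eqn:sum} is $0$, as is the left-hand side of \eqref{eqn:rec}.

Suppose next that $\lambda/\mu$ is a horizontal strip, and let $S$ be its set of columns. The pairs in \eqref{eqn:sum} are given by $j\in S$ and $I=S\setminus\{j\}$. In each product, the factors $y_k$ and $f(y_k-y_m)$ with $k\in S$ and $m\notin S$ make up $A_S(y)=\psi_{\lambda/\mu}$. For every $k\in I$ there remain the factors $f(y_j-y_k)f(y_k-y_j+1)$ in the first product and $f(y_k-y_j)f(y_j-y_k+1)$ in the second. Thus, with
\[g(u)=f(u)f(1-u)=1+\frac{\gamma}{u(u-1)},\qquad\gamma=\alpha(1-\alpha),\]
the sum \eqref{eqn:sum} is $\psi_{\lambda/\mu}$ times
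\begin{equation}\label{eqn:res}
\sum_{j\in S}\Bigl((t-y_j)\prod_{k\in S\setminus\{j\}}g(y_j-y_k)-(t-y_j-1)\prod_{k\in S\setminus\{j\}}g(y_j+1-y_k)\Bigr).
\end{equation}
This is the sum of the residues of
\[R(x)=\frac{x-t}{\gamma}\prod_{k\in S}g(x-y_k),\]
whose finite poles are at most simple and lie at the distinct points $y_j$ and $y_j+1$ with $j\in S$. By the partial fraction expansion, the sum of these residues is the coefficient of $x^{-1}$ in the expansion at infinity
\[R(x)=\frac{x-t}{\gamma}\bigl(1+|S|\gamma x^{-2}+O(x^{-3})\bigr).\]
Therefore \eqref{eqn:res} equals $|S|=|\lambda/\mu|$.
\end{proof}

\begin{exam}
Let $\lambda/\mu=(2,1)/(1)$. Both sums in \eqref{eqn:rec} run over $\kappa=(2)$ and $\kappa=(1,1)$, and $\psi_{\kappa/(1)}=2$ for both. By Example \ref{ex:21}, the identity reads
\[2(\alpha+2)=-\alpha\cdot\frac{2(\alpha+2)}{\alpha+1}+(\alpha+2)\cdot\frac{2(2\alpha+1)}{\alpha+1}.\]
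\end{exam}

\subsection{From a single box to the duality}

In this subsection, we combine Proposition \ref{prop:shift} with Lemma \ref{lem:box}.

\begin{prop}\label{prop:power}
We have $(H^*)^{-1/\alpha}=H$.
\end{prop}

\begin{proof}
Let $m\ge0$ be an integer. Conjugating a box and inverting $\alpha$ turns $c$ into $-c/\alpha$, and it preserves the weight of the box by Lemma \ref{lem:box}. Hence $K_m^*=K_{-\alpha m}$. Proposition \ref{prop:shift} gives $K_0H^m=H^mK_m$, and applying $*$ we obtain
\[K_0(H^*)^m=(H^*)^mK_{-\alpha m}.\]
The entries of both sides are polynomials in $m$ over $\mathbb Q(\alpha)$, so the identity remains true at $m=-1/\alpha$. Since also $K_0H=HK_1$, the difference $X=(H^*)^{-1/\alpha}-H$ satisfies $K_0X=XK_1$, and its diagonal is zero.

Suppose that $X\ne0$, and take $X(\mu,\lambda)\ne0$ with $|\lambda/\mu|$ minimal. By minimality, the $(\mu,\lambda)$ entry of $K_0X=XK_1$ reads $-|\mu|X(\mu,\lambda)=-|\lambda|X(\mu,\lambda)$. This is impossible, because $\mu\subsetneq\lambda$.
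\end{proof}

\begin{theorem}\label{thm:main}
All partitions $\mu\subset\lambda$ satisfy the identity of formal symbols
\[(-1)^{|\lambda|-|\mu|}\,\omega_{-\frac1\alpha}\left(\zeta^J_{\lambda'/\mu'}\left(\pmb s';\frac1\alpha\right)\right)
=\frac{1}{\alpha^{|\lambda|+|\mu|}}\,\zeta^J_{\lambda/\mu}(\pmb s;\alpha).\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:transpose} and \ref{lem:power}, the left-hand side is $\alpha^{-|\lambda|-|\mu|}j_\mu(\alpha)\,Z\bigl((H^*)^{-1/\alpha}\bigr)$. By Proposition \ref{prop:power} and \eqref{eqn:ZH}, this is the right-hand side.
\end{proof}

\begin{remark}\label{rem:meaning}
The following interpretation is not used above, but it explains the choice of $K_z$. By \eqref{eqn:stanley}, $H$ describes the substitution $x_{N+1}=1$ on the Jack polynomials in $N+1$ variables. By the formula for $\sum_i\partial/\partial x_i$ in \cite[Section~4.2]{la}, $K_N$ describes the operator $\sum_{i=1}^N(1-x_i)\,\partial/\partial x_i$ on those in $N$ variables. The relation $K_NH=HK_{N+1}$ then reflects the fact that the term with $i=N+1$ disappears at $x_{N+1}=1$.
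\end{remark}

\end{document}
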